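\documentclass[prx,onecolumn]{revtex4-1}

\usepackage{hyperref,amssymb,amsfonts,amsmath}

\def\ii{{\rm i}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ave}[1]{\langle{#1}\rangle}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Entanglement spectrum in a dephasing model of many-body localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time entanglement spectrum of the random l-bit model, started from a product state polarized in the $x$-$y$ plane. Measured in units of the mean purity, the spectrum of a typical sample converges to an explicit law with no free parameters. This gives the von Neumann and R\'enyi entropies up to a vanishing error. It proves that the double-logarithmic correction, previously derived for the disorder-averaged purity, is present in the von Neumann entropy of individual samples, and it shows that this entropy exceeds the second R\'enyi entropy by $(1-\gamma_{\rm E})/\ln 2\approx0.61$ bits. The results hold at every localization length, for 2-body couplings with a general distribution and for Gaussian interactions of all orders.
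\end{abstract}

\maketitle

\section{Introduction}

A quantum system that conducts nothing can still become entangled. In a many-body localized (MBL) chain~\cite{BAA,Gornyi,review} particles and energy stay where they were put, yet the entanglement of an initial product state grows as the logarithm of time~\cite{ZPP08,Bardarson12}. The accepted cause is dephasing between distant conserved spins, the l-bits~\cite{Serbyn13,Serbyn13b,Huse14,Swingle13}. In their basis the Hamiltonian is
\begin{equation}
H=\sum_{Z}J_Z\prod_{k\in Z}\sigma^{\rm z}_k ,
\label{eq:H}
\end{equation}
where $Z$ runs over sets of sites and $J_Z$ is exponentially small in the extent of $Z$.

Rigorous work on entanglement growth in such systems has provided upper bounds of order $\ln t$~\cite{Kim14,Toniolo24,Borgnia26}. The sharpest formula we know of is due to \v Znidari\v c~\cite{Znidaric18}. For Gaussian 2-body couplings of scale $J$ and decay length $\xi$, he found that the disorder-averaged purity of the reduced state $\rho$ obeys
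\begin{equation}
-\log_2\ave{\tr\rho^2}\approx r+A-\log_2(r+B),\qquad r:=\xi\ln\tau,\quad \tau:=\sqrt8\,Jt .
\label{eq:Z}
\end{equation}
The constants $A$ and $B$ were obtained by replacing a sum with an integral and, for general $\xi$, by using a heuristic distribution. Self-averaging and the similar behavior of the von Neumann entropy $S_1$ were supported numerically. By itself the mean purity gives only a lower bound, $\ave{S_1}\ge\ave{S_2}\ge-\log_2\ave{\tr\rho^2}$. It does not decide whether the negative correction is present in $S_1$, or in a typical sample. The evolving eigenvalues of $\rho$ have been studied mainly numerically~\cite{Znidaric18,Yang17,Zhang26}.

Our aim is to obtain the whole spectrum of a typical sample. For the R\'enyi entropies $S_\alpha=(1-\alpha)^{-1}\log_2\tr\rho^\alpha$ the outcome is
\begin{equation}
S_\alpha=r-\log_2 r-\log_2\kappa(r)+c_\alpha+o(1),\qquad
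c_\alpha=\frac{\log_2\Gamma(1+\alpha)}{\alpha-1}-\log_2\alpha .
\label{eq:main}
\end{equation}
Here $\kappa$ is an explicit function of period one that contains all the remaining dependence on the model. For the von Neumann entropy $c_1=(1-\gamma_{\rm E})/\ln2$, where $\gamma_{\rm E}$ is Euler's constant.

The constants $c_\alpha$ are known from a different problem. De Luca, Liu, Nahum and Zhou~\cite{DeLuca24} obtained them by the replica method for long products of large random matrices and for monitored dynamics, where they come from a dilute gas of kinks. The underlying numbers $n^{n-1}/n!$ also occur in free probability~\cite{Sakuma13}, and chains of noncrossing partitions govern the spectra of random graph states~\cite{Collins10}. A finite-field analogue of the term $-\log_2r$ is the logarithmic corank of a random triangular matrix~\cite{VanPeski24}. What we prove is that the static, commuting Hamiltonian (\ref{eq:H}) produces the same kink gas. We reach noninteger $\alpha$ and $\alpha=1$ without analytic continuation in the number of replicas.

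In Sec.~II we define the model, state the theorem, and calculate the mean purity exactly. In Sec.~III we calculate all joint moments of $\rho$, which gives self-averaging and the limiting spectrum. Moments do not control very small eigenvalues, so in Sec.~IV we bound those using a self-similarity of the model. This completes the proof of (\ref{eq:main}). Section~V explains what carries over to the physical basis. In Sec.~VI we derive the time dependence of individual eigenvalues, including the maxima observed in Ref.~\cite{Znidaric18}.

\section{Diagonal dephasing model and the mean purity}

Cut the chain into parts A and B. Count their sites outward from the cut, $k=0,\ldots,L_{\rm A}-1$ and $l=0,\ldots,L_{\rm B}-1$, and let $a_k,b_l=\pm1$ be the eigenvalues of $\sigma^{\rm z}$. Terms of (\ref{eq:H}) that lie inside one part generate local unitaries and may be arbitrary. The terms that cross the cut are taken to be
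\begin{equation}
H_{\rm AB}(a,b)=\sum_{X,Y}J_{XY}\,a_Xb_Y,\qquad
J_{XY}=J\,g_{XY}\,w^{(|X|+|Y|-2)/2}\,\e{-(\max X+\max Y)/\xi_0}.
\label{eq:model}
\end{equation}
Here $X\subseteq{\rm A}$ and $Y\subseteq{\rm B}$ are nonempty, $a_X=\prod_{k\in X}a_k$, $b_Y=\prod_{l\in Y}b_l$, and $0^0=1$. The $g_{XY}$ are independent copies of a symmetric random variable $g$ of unit variance. We write $\ave{\cdot}$ for the disorder average and set $\chi(z):=\ave{\cos(\sqrt{2z}\,g)}$. Two cases are treated together.

(i) \emph{The 2-body model.} Here $w=0$, and $|\chi(z)|\le Cz^{-\delta}$ for some $C,\delta>0$. This includes the box distribution. For Gaussian $g$ one has $\chi(z)=\e{-z}$ and recovers the model of Ref.~\cite{Znidaric18}.

(ii) \emph{The model with all orders.} Here $0<w\le1$ and $g$ is Gaussian.

The effective decay length $\xi$ is defined by $\e{-2/\xi}=(1+w)\e{-2/\xi_0}$, and we assume that this number is below one. For $w=0$ we have $\xi=\xi_0$. With $r$ as in (\ref{eq:Z}), $k=\max X$ and $l=\max Y$,
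\begin{equation}
t^2\ave{J_{XY}^2}=\tfrac18\,\e{2(r-k-l)/\xi}\,p_k(X)\,p_l(Y),\qquad p_k(X):=\frac{w^{|X|-1}}{(1+w)^k}.
\label{eq:var}
\end{equation}
Note that $p_k$ is a probability distribution. Under it $X$ contains $k$, and contains each smaller site independently with probability $w/(1+w)$. We set $\eta:=(1-w)/(1+w)\in[0,1]$.

The initial state is any product state with all spins in the $x$-$y$ plane. Up to local unitaries, the state at time $t$ is the matrix $\psi(a,b)=\e{-\ii tH_{\rm AB}(a,b)}$. Its norm is $\|\psi\|^2=\E|\psi|^2=1$, where $\E$ is the uniform average over spin values. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the reduced density matrix $\rho$. Define
\begin{equation}
P:=\lim_{L_{\rm A},L_{\rm B}\to\infty}\ave{\tr\rho^2},\qquad
\mu_t:=\sum_j\lambda_j\,\delta_{\lambda_j/P}.
\end{equation}
The random probability measure $\mu_t$ records how the weight of the state is distributed over rescaled eigenvalues. Its limit is described by two functions of an angle $\phi\in(0,\pi)$,
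\begin{equation}
\Lambda(\phi)=\frac{\sin\phi}{\phi}\,\e{\phi\cot\phi},\qquad
N(\phi)=\frac{\phi}{\pi}\,(1-\phi\cot\phi).
\label{eq:LN}
\end{equation}
Differentiation gives
\begin{equation}
-\phi\,\Lambda'/\Lambda=\pi N'=(1-\phi\cot\phi)^2+\phi^2 ,
\label{eq:der}
\end{equation}
so $\Lambda$ decreases from ${\rm e}$ to $0$ while $N$ increases from $0$ to $\infty$. Let $\mu$ be the measure on $(0,{\rm e})$ whose density at $u=\Lambda(\phi)$ is $\phi/\pi$.

\medskip\noindent
\textbf{Theorem.} \emph{Fix a model of type (i) or (ii) and $\varepsilon>0$. Let $r\to\infty$ with $L_{\rm A},L_{\rm B}\ge(1+\varepsilon)r$. Then the following hold.}

\emph{(a) $P=\kappa(r)\,2^{-r}\,[\,r+B(r)+O(\e{-cr})\,]$, where $\kappa>0$ and $B$ are the continuous functions of period one given in (\ref{eq:kappa}).}

\emph{(b) $\mu_t$ converges weakly to $\mu$, in probability.}

\emph{(c) $\ave{\,|S_\alpha+\log_2P-c_\alpha|\,}\to0$ for every finite $\alpha>\alpha_*$. In case (i) $\alpha_*=0$, and in case (ii) $\alpha_*=\xi\ln2/(2+\xi\ln2)$. The von Neumann entropy is included in both cases.}
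\medskip

Throughout, $C$ and $c$ denote positive constants. They may depend on the model, on $\varepsilon$, and on the order of the moment or entropy considered, but not on time or on the lengths.

\subsection{Replicas}

Let $\gamma$ be a permutation of $\{1,\ldots,n\}$ with cycle lengths $n_1,n_2,\ldots\ge2$, and put $M_\gamma:=\prod_i\tr\rho^{n_i}$. Writing out the traces gives
\begin{equation}
M_\gamma=\E\prod_{j=1}^n\psi(a^j,b^j)\,\psi^*(a^j,b^{\gamma j}).
\end{equation}
Each site now carries an independent uniform vector $a_k$ or $b_l$ in the cube $Q=\{\pm1\}^n$. Products such as $a_X$ are taken entrywise. In terms of the bilinear form
\begin{equation}
[a,b]:=\sum_{j=1}^n a^j\,(b^j-b^{\gamma j})
\end{equation}
the total phase is $-t\sum J_{XY}[a_X,b_Y]$. We average over the couplings and group them by $(\max X,\max Y)=(k,l)$, obtaining
\begin{equation}
\ave{M_\gamma}=\E\prod_{k,l}W_{kl},\qquad
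W_{kl}=\chi\big(\e{2(r-k-l)/\xi}\Delta_{kl}\big),\qquad
\Delta_{kl}=\frac1{16}\sum_{X,Y}p_k(X)\,p_l(Y)\,[a_X,b_Y]^2 .
\label{eq:rep}
\end{equation}
This holds in case (i) because each group contains one coupling, and in case (ii) because Gaussian variances add.

We need three bounds,
\begin{equation}
|W_{kl}|\le1,\qquad |1-W_{kl}|\le C\e{2(r-k-l)/\xi},\qquad
|W_{kl}|\le C\e{-c(r-k-l)}\ \ \text{if }[a_k,b_l]\ne0 .
\label{eq:Wb}
\end{equation}
The second follows from $1-\chi(z)\le z$. For the third, note that under $p_k$ the mean of any character of the group $Q$ at $a_{X\setminus\{k\}}$ is a product of factors $1$ and $\eta$. It is therefore nonnegative. By Fourier inversion $a_X=a_k$ with probability at least $2^{-n}$, and likewise $b_Y=b_l$. Since $[a_k,b_l]$ is a nonzero integer, $\Delta_{kl}\ge4^{-n}/16$, and the decay of $\chi$ gives the bound.

\subsection{Mean purity}

This subsection makes exact the counting of Ref.~\cite{Znidaric18}. For $n=2$ the form is $[a,b]=(a^1-a^2)(b^1-b^2)$. Let $x_k=1$ if $a_k^1\ne a_k^2$ and $x_k=0$ otherwise, and define $y_l$ in the same way. These are independent fair bits. One finds $\Delta_{kl}=\theta_k(x)\theta_l(y)$, where
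\begin{equation}
\theta_k(x)=\tfrac12\big[1-(-1)^{x_k}\eta^{\,x_0+\cdots+x_{k-1}}\big]
\end{equation}
is the probability under $p_k$ that $\sum_{i\in X}x_i$ is odd. For $w=0$ it equals $x_k$. Define
\begin{equation}
\Phi_s:=\prod_{k,l\ge0}\chi\big(\e{2(s-k-l)/\xi}\theta_k(x)\theta_l(y)\big),\qquad
f(s):=\E[\Phi_s\,|\,x_0=y_0=1].
\label{eq:Phi}
\end{equation}
Then $P=\E\,\Phi_r$. Deleting a leading zero from $x$ or $y$ has the same effect as lowering $s$ by one. The two strings have $j$ leading zeros in total with probability $(j+1)2^{-j-2}$, so
\begin{equation}
P=\sum_{j\ge0}(j+1)\,2^{-j-2}f(r-j).
\label{eq:P}
\end{equation}
The function $f$ is continuous and $|f|\le1$. For Gaussian couplings the factor $k=l=0$ gives $0<f(s)\le\exp(-\e{2s/\xi})$, so $2^sf(s)$ decays at least exponentially in both directions. Substituting $s=r-j$ and extending the sum to all integers $j$ proves part (a), with
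\begin{equation}
\kappa(r)=\frac14\sum_{s\in r+\mathbb Z}2^sf(s),\qquad
B(r)=1-\frac1{4\kappa(r)}\sum_{s\in r+\mathbb Z}s\,2^sf(s).
\label{eq:kappa}
\end{equation}
For non-Gaussian couplings, the decay of $2^sf(s)$ and the positivity of $\kappa$ are verified in Appendix~\ref{app:ng}.

In the Gaussian case $f(s)=\E\exp(-\e{2s/\xi}UU')$. Here $U$ and $U'$ are independent copies of $\sum_k\e{-2k/\xi}\theta_k(x)$, conditioned on $x_0=1$. Poisson summation then gives
\begin{equation}
\kappa(r)=\frac\xi8\sum_{m\in\mathbb Z}\Gamma(z_m)\,\big(\E\,U^{-z_m}\big)^2\,\e{2\pi\ii mr},\qquad
z_m=\frac\xi2\,(\ln2-2\pi\ii m).
\label{eq:fourier}
\end{equation}
Keeping only $m=0$ and setting $U=1$ returns the small-$\xi$ constant $2^{-A}$ of Ref.~\cite{Znidaric18}. Equation (\ref{eq:fourier}) is exact for all $\xi$.

\section{Higher moments and the limiting spectrum}

Let $d:=\sum_i(n_i-1)$. We shall show that
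\begin{equation}
\ave{M_\gamma}=P^{\,d}\Big[m_\gamma+O\Big(\frac{\ln r}{r}\Big)\Big],\qquad
m_\gamma:=\prod_i\frac{n_i^{\,n_i-1}}{n_i!}.
\label{eq:mom}
\end{equation}
By (\ref{eq:Wb}), a configuration has appreciable weight only if $[a_k,b_l]=0$ whenever $k+l$ is well below $r$. This is a condition on linear spans, so we begin with some linear algebra.

\subsection{Tight subspaces}

Let $K\subset\mathbb R^n$ consist of the vectors that are constant on each cycle of $\gamma$. It has dimension $n-d$, and it is both the left and the right kernel of the form. For a subspace $V\supseteq K$ put
\begin{equation}
V^\circ:=\{b:[a,b]=0\text{ for all }a\in V\},\qquad q(V):=2^{-n}|V\cap Q| .
\end{equation}
A \emph{partition space} is the space of vectors that are constant on the blocks of some partition of $\{1,\ldots,n\}$. It is closed under entrywise products. Appendix~\ref{app:tight} proves the following facts.

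(T1) One always has $q(V)q(V^\circ)\le2^{-d}$. Call $V$ \emph{tight} if equality holds. In that case both $V$ and $V^\circ$ are partition spaces.

(T2) There are $d!\,m_\gamma$ strictly increasing chains $K=V^{(0)}\subset\cdots\subset V^{(d)}=\mathbb R^n$ of tight spaces.

(T3) Let $V\subset V'$ be tight, with dimensions differing by one. Then there are indices $i,i',j,j'$ such that $V=\{a\in V':a^i=a^{i'}\}$, $V'^\circ=\{b\in V^\circ:b^j=b^{j'}\}$, and
\begin{equation}
[a,b]=\pm(a^i-a^{i'})(b^j-b^{j'})\qquad\text{for }a\in V',\ b\in V^\circ .
\label{eq:T3}
\end{equation}
Thus each step of a chain reproduces the form for two replicas.

\subsection{Dominant configurations}

Let $R=\lfloor r\rfloor$ and $h=\lceil C_0\ln r\rceil$, where $C_0$ is a sufficiently large constant. Let $W$ be the product of the $W_{kl}$ with $k+l<R+h$. For large $r$ all these sites are in the chain. By (\ref{eq:Wb}) the product of the other factors is $1+O(r\e{-2h/\xi})=1+O(1/r)$.

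For $0\le k<R$ define $V_k:=K+{\rm span}(a_0,\ldots,a_k)$, and set $V_{-1}=K$. We call the sequence $F=(V_0,\ldots,V_{R-1})$ the \emph{flag} of the configuration. A site $k$ with $V_k\ne V_{k-1}$ is a \emph{jump}. There are at most $d$ jumps. They play the role of the kinks of Ref.~\cite{DeLuca24}.

Fix all the $a_k$ and take $l<R$. If $b_l\notin V^\circ_{R-1-l}$, then $[a_k,b_l]\ne0$ for some jump $k\le R-1-l$. The last bound in (\ref{eq:Wb}) therefore gives
\begin{equation}
|W|\le\prod_{l<R}\Big(\mathbf 1\{b_l\in V^\circ_{R-1-l}\}+\beta_l\Big),\qquad
\beta_l:=C\sum_{\text{jumps }k\le R-1-l}\e{-c(r-k-l)} .
\label{eq:col}
\end{equation}
We have $\sum_l\beta_l\le C$ and $q(V^\circ_k)\ge2^{-n}$. The average of (\ref{eq:col}) over $b$ is thus at most $C\prod_{k<R}q(V_k^\circ)$. The probability of the flag is at most $\prod_{k<R}q(V_k)$. The $V_k$ range over a finite set of subspaces that depends only on $\gamma$, so by (T1) there is a $\vartheta<1$ with
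\begin{equation}
\E\big[\,|W|\,;\ \text{flag}=F\,\big]\le C\,2^{-dR}\,\vartheta^{\,\#\{k:\ V_k\text{ is not tight}\}} .
\label{eq:apriori}
\end{equation}

A flag consists of at most $d+1$ runs of equal spaces, whose lengths add up to $R$. In particular $\E|W|\le CR^d2^{-dR}$. Call a flag \emph{good} if it has $d+1$ runs, all tight and all longer than $2h$. The other flags are of two kinds.

If at most $d$ runs are tight, the sum of (\ref{eq:apriori}) over the lengths of the non-tight runs converges. The lengths of the tight runs can then be chosen in $O(R^{d-1})$ ways. If $d+1$ runs are tight but one is short, there are $O(hR^{d-1})$ choices. All flags that are not good thus contribute $O(hR^{d-1}2^{-dR})$.

A good flag consists of a chain as in (T2) and of jumps $k_1<\cdots<k_d$, where $V^{(i)}$ first appears at $k_i$. Put $l_i:=R-h-k_i$ and consider the event
\begin{equation}
G:\qquad b_l\in(V^{(i)})^\circ\quad\text{for all }l<l_i,\ \ i=1,\ldots,d .
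\end{equation}
If $G$ fails at site $l$, then $[a_k,b_l]\ne0$ for some $k$ with $k+l<R-h$. The $l$-th factor in (\ref{eq:col}) can then be replaced by $C\e{-ch}$. Summing over $l$, the failure of $G$ contributes at most $CR\e{-ch}2^{-dR}\le C2^{-dR}/r$ per flag. It is therefore enough to consider good flags and the event $G$.

\subsection{Weight of a good flag}

The probability of a good flag is $2^{-d}\prod_{k<R}q(V_k)$, because at each jump exactly half of the cube points of the new space are allowed. The event $G$ says that $b_l\in V^\circ_{R-h-1-l}$ for $l<R-h$, so it has probability $\prod_{k<R-h}q(V_k^\circ)$. All the spaces are tight, and $q(V_k)=1$ for $k\ge R-h$. The joint probability is thus exactly $2^{-d(R-h+1)}$. Under this conditioning the sites remain independent, each uniform on its allowed set.

Take a pair with $k+l<R+h$, and let $i$ be the number of jumps at or before $k$. All $a_X$ with $\max X=k$ lie in $V^{(i)}$. If $i=0$ or $l<l_i$, all $b_Y$ with $\max Y=l$ lie in $(V^{(i)})^\circ$, and $W_{kl}=1$. The only other pairs are
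\begin{equation}
k=k_i+k',\qquad l=l_i+l',\qquad k',l'\ge0,\quad k'+l'<2h .
\end{equation}
They form $d$ windows, one for each jump. Since the runs are longer than $2h$, different windows occupy disjoint sets of sites. In window $i$ we have $a_X\in V^{(i)}$ and $b_Y\in(V^{(i-1)})^\circ$, so (\ref{eq:T3}) applies.

Let $x_{k'}$ indicate whether the two coordinates of $a_{k_i+k'}$ that appear in (\ref{eq:T3}) differ, and define $y_{l'}$ from $b_{l_i+l'}$ in the same way. The corresponding coordinates agree at all sites $k<k_i$ and $l<l_i$. Hence $\Delta_{kl}=\theta_{k'}(x)\theta_{l'}(y)$. Moreover $x_0=1$, while all the other bits in the window are independent and fair. Each window therefore contributes, independently, the same factor
\begin{equation}
\omega:=\E\Big[\prod_{k'+l'<2h}\chi\big(\e{2(r-R+h-k'-l')/\xi}\theta_{k'}(x)\theta_{l'}(y)\big)\,\Big|\,x_0=1\Big].
\end{equation}
This factor depends neither on the flag nor on $\gamma$.

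By (T2) the number of good flags is $d!\,m_\gamma\binom{R-2h(d+1)-1}{d}=m_\gamma R^d[1+O(h/R)]$. Collecting terms,
\begin{equation}
\ave{M_\gamma}=m_\gamma\,\big(R\,2^{h-R-1}\omega\big)^d\,[1+O(h/R)]+O(hR^{d-1}2^{-dR}).
\label{eq:collect}
\end{equation}
Now apply (\ref{eq:collect}) to $n=2$, with the same $h$, and let the lengths tend to infinity. Since $P$ is of exact order $R2^{-R}$ by part (a), we get $R\,2^{h-R-1}\omega=P[1+O(h/R)]$. Substituting this in (\ref{eq:collect}) proves (\ref{eq:mom}).

\subsection{Self-averaging and the limit law}

Using (\ref{eq:mom}) for one cycle and for two cycles of length $n$ gives
\begin{equation}
\Big\langle\Big(\frac{\tr\rho^n}{P^{n-1}}-\frac{n^{n-1}}{n!}\Big)^2\Big\rangle=O\Big(\frac{\ln r}{r}\Big).
\label{eq:self}
\end{equation}
In particular the purity is self-averaging. The ratio $\tr\rho^n/P^{n-1}$ is the moment $\int u^{n-1}\dd\mu_t$.

The moments of $\mu$ follow from a classical integral. For $\alpha>0$, Hankel's formula reads $\alpha^\alpha/\Gamma(1+\alpha)=(2\pi\ii)^{-1}\int(\e{\zeta}/\zeta)^\alpha\,\dd\zeta/\zeta$. Choose the contour $\zeta=\phi\,\e{\ii\phi}/\sin\phi$ with $|\phi|<\pi$. On it $\e{\zeta}/\zeta=\Lambda(|\phi|)$ and $\dd\zeta/\zeta=\dd\ln|\zeta|+\ii\,\dd\phi$, and the first term cancels by symmetry. An integration by parts then gives
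\begin{equation}
\int u^{\alpha-1}\dd\mu(u)=\frac1{\pi\alpha}\int_0^\pi\Lambda(\phi)^\alpha\,\dd\phi=\frac{\alpha^{\alpha-1}}{\Gamma(1+\alpha)} .
\label{eq:mellin}
\end{equation}
So $\mu$ is a probability measure, and by (\ref{eq:self}) every moment of $\mu_t$ converges in probability to that of $\mu$. A compactly supported measure is determined by its moments. This proves part (b).

\section{Small eigenvalues and the von Neumann entropy}

Part (b) does not yet give $S_1$. A vanishing weight spread over very many small eigenvalues could still change the entropy by a large amount. We must bound the mean discarded weight
\begin{equation}
T_r(D):=\Big\langle\sum_{j>D}\lambda_j\Big\rangle=\Big\langle\min_{{\rm rank}\,\tilde\psi\le D}\|\psi-\tilde\psi\|^2\Big\rangle ,
\end{equation}
where the equality is the Eckart--Young theorem.

\subsection{Ranks above $2^r$}

If $\psi'$ is obtained from $\psi$ by deleting some couplings, then $|1-\e{\ii z}|\le|z|$ gives
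\begin{equation}
\ave{\|\psi-\psi'\|^2}\le t^2\sum_{\rm deleted}\ave{J_{XY}^2}.
\label{eq:drop}
\end{equation}
Deleting all terms with $\max X\ge m$ leaves a matrix of rank at most $2^m$. By (\ref{eq:var}), at every time,
\begin{equation}
T_r(2^m)\le C\e{2(r-m)/\xi}.
\label{eq:crude}
\end{equation}
For $0<\alpha<1$ and $D\ge1$, concavity gives
\begin{equation}
\sum_{j\le D}\lambda_j^\alpha\le D^{1-\alpha},\qquad
\Big\langle\sum_{D<j\le2D}\lambda_j^\alpha\Big\rangle\le(2D)^{1-\alpha}\,T_r(D)^\alpha .
\label{eq:shell}
\end{equation}
We claim that
\begin{equation}
\ave{\tr\rho^\alpha}\le C\,2^{(1-\alpha)r}\qquad\text{for }\alpha_*<\alpha<1 .
\label{eq:rough}
\end{equation}
In case (ii), sum (\ref{eq:shell}) over $D=2^m$ with $m\ge\lceil r\rceil$ and use (\ref{eq:crude}). The series converges when $(1-\alpha)\ln2<2\alpha/\xi$, which is the condition $\alpha>\alpha_*$.

In case (i), the reduced state of A is a mixture over $b$ of product states. In each of them spin $k$ lies in the $x$-$y$ plane and has $\sigma^{\rm x}=-1$ with probability at most $\nu_k^2$, where $\nu_k=t\sum_l|J_{\{k\}\{l\}}|$. The $\nu_k$ are independent and $\ave{\nu_k^2}\le C\e{2(r-k)/\xi}$. Use the $\sigma^{\rm z}$ basis for $k<m=\lceil r\rceil$ and the $\sigma^{\rm x}$ basis for $k\ge m$. By concavity $\tr\rho^\alpha$ is at most the sum of the $\alpha$-th powers of the diagonal entries. That sum is at most $2^{(1-\alpha)m}\prod_{k\ge m}(1+\nu_k^{2\alpha})$. The product has a bounded mean for every $\alpha\in(0,1)$, which proves (\ref{eq:rough}).

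\subsection{Ranks between $2^r/r$ and $2^r$}

The bulk of the spectrum has only about $2^r/r$ eigenvalues, and the preceding bounds miss this factor of $r$. We now prove that, for large $r$,
\begin{equation}
T_r\big(v\,2^r/r\big)\le C\e{-c\sqrt v}\qquad\text{for }1\le v\le r .
\label{eq:tail}
\end{equation}
The idea is to find $s$ independent smaller copies of the model inside $\psi$, arranged so that their ranks add while their truncation errors multiply.

Part (b) provides the starting point. Fewer than $4/P$ eigenvalues exceed $P/4$. The remaining ones have total weight $\mu_t([0,\frac14])$, which tends to $\mu([0,\frac14])\le\frac14$. Hence there is a constant $C_1\ge1$ such that
\begin{equation}
T_{r'}(D_0)\le\tfrac12,\qquad D_0:=C_12^{r'}/r' ,
\label{eq:seed}
\end{equation}
for all large $r'$ and all lengths of at least $2r'$.

Take an integer $s$ with $1/\varepsilon\le s\le\sqrt r$, and set
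\begin{equation}
\ell=\lfloor r/s\rfloor,\qquad m=\lceil r-\ell/2\rceil,\qquad r'=r-m .
\end{equation}
For large $r$ we have $r/(4s)\le r'\le\ell/2$ and $\ell\ge s$. For $i=0,\ldots,s-1$ define corners $k_i=i\ell$ and $l_i=m-i\ell\ge0$. To each corner attach the quadrant $\{k\ge k_i,\ l\ge l_i\}$ and the block $[k_i,k_i+\ell)\times[l_i,l_i+\ell)$. The blocks fit in the chain because $m+\ell\le(1+\varepsilon)r$. Each block meets only its own quadrant.

Sort the couplings by the point $(\max X,\max Y)$. Delete those that lie in a quadrant but outside its block. By (\ref{eq:var}) and (\ref{eq:drop}) the mean squared error is at most $Cs\,\e{2(r'-\ell)/\xi}\le Cs\,\e{-\ell/\xi}$. What remains is the entrywise product
\begin{equation}
\psi'=\psi_{\rm in}\,\psi_0\psi_1\cdots\psi_{s-1},
\end{equation}
where $\psi_i$ contains the couplings of block $i$, and $\psi_{\rm in}$ those that lie in no quadrant.

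Freeze the $m$ spins $a_k$, $k<k_i$, and $b_l$, $l<l_i$. Then $\psi_i$ is a function of the $2\ell$ spins of block $i$. Its effective couplings are signed sums of the $J_{XY}$ over the frozen parts of $X$ and $Y$. They are independent. By (\ref{eq:var}) and the product form of $p_k$, their variances are those of the original model with $r$ replaced by $r'$. They also have the right distribution, because each is a single term in case (i) and is Gaussian in case (ii). So for every value of the frozen spins, $\psi_i$ is an exact copy of the model with parameter $r'$ and lengths $\ell$.

For each value of the frozen spins, subtract from $\psi_i$ its best approximation of rank at most $D_0$, and call the remainder $e_i$. The function $e_i(a,b)$ depends only on the couplings of block $i$ and on the spins with $k<k_i+\ell$ and $l<l_i+\ell$. We use the identity
\begin{equation}
\psi'-\psi_{\rm in}\prod_ie_i=\sum_{i=0}^{s-1}\psi_{\rm in}\;e_0\cdots e_{i-1}\,(\psi_i-e_i)\,\psi_{i+1}\cdots\psi_{s-1}.
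\label{eq:tele}
\end{equation}
In the $i$-th term, freeze the $m$ spins belonging to corner $i$. Then $e_0,\ldots,e_{i-1}$ depend only on $b$, and $\psi_{i+1},\ldots,\psi_{s-1}$ depend only on $a$. Every coupling in $\psi_{\rm in}$ has either $X$ or $Y$ entirely frozen, so $\psi_{\rm in}$ is a function of $a$ times a function of $b$. None of these factors raises the rank. The $i$-th term thus consists of $2^m$ submatrices of rank at most $D_0$. The rank of (\ref{eq:tele}) is therefore at most
\begin{equation}
s\,2^mD_0\le4C_1s^2\,2^r/r .
\end{equation}

It remains to estimate the remainder. Different blocks contain disjoint sets of couplings, so $\ave{\prod_i|e_i|^2}=\prod_i\ave{|e_i|^2}$ at each $(a,b)$. The law of the effective couplings does not depend on the frozen spins, so $\ave{|e_i(a,b)|^2}$ depends only on the spins of block $i$. These sets of spins are disjoint too. By (\ref{eq:seed}),
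\begin{equation}
\Big\langle\Big\|\psi_{\rm in}\prod_ie_i\Big\|^2\Big\rangle=T_{r'}(D_0)^s\le2^{-s}.
\end{equation}
Altogether $T_r(4C_1s^22^r/r)\le2^{1-s}+Cs\,\e{-s/\xi}$. Choosing $s=\lfloor\sqrt{v/(4C_1)}\rfloor$ gives (\ref{eq:tail}). If this $s$ is below $1/\varepsilon$, then $v$ is bounded and (\ref{eq:tail}) follows from $T_r\le1$.

\subsection{Entropies}

Let $\alpha_*<\alpha<1$. Apply (\ref{eq:shell}) and (\ref{eq:tail}) with $D=2^i\,2^r/r$ for $1\le2^i\le r$. The eigenvalues with $j\le2^r$ then contribute at most $C(2^r/r)^{1-\alpha}$ to $\ave{\tr\rho^\alpha}$. For the others, choose $\alpha'\in(\alpha_*,\alpha)$ and put $\beta=(1-\alpha)/(1-\alpha')<1$. H\"older's inequality, (\ref{eq:rough}) and (\ref{eq:tail}) give
\begin{equation}
\Big\langle\sum_{j>2^r}\lambda_j^\alpha\Big\rangle\le\ave{\tr\rho^{\alpha'}}^{\beta}\,T_r(2^r)^{1-\beta}\le C\,2^{(1-\alpha)r}\e{-c\sqrt r}.
\end{equation}
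This is also $O((2^r/r)^{1-\alpha})$. We conclude that
\begin{equation}
\Big\langle\int u^{\alpha-1}\dd\mu_t\Big\rangle=P^{1-\alpha}\ave{\tr\rho^\alpha}\le C .
\label{eq:UI}
\end{equation}
By (\ref{eq:mom}) the same bound holds for every integer $\alpha\ge2$.

Now take any $\alpha>\alpha_*$. Choose $\alpha_-\in(\alpha_*,\min(\alpha,1))$ and an integer $\alpha_+>\max(\alpha,1)$. Both $u^{\alpha-1}$ and $\ln u$ are $o(u^{\alpha_--1}+u^{\alpha_+-1})$ as $u\to0$ and as $u\to\infty$. By part (b) and (\ref{eq:UI}), their integrals against $\mu_t$ converge in probability to their integrals against $\mu$. Since
\begin{equation}
S_\alpha+\log_2P=\frac1{1-\alpha}\log_2\int u^{\alpha-1}\dd\mu_t,\qquad
S_1+\log_2P=-\int\log_2u\,\dd\mu_t ,
\end{equation}
Eq.~(\ref{eq:mellin}) and its derivative at $\alpha=1$ show that $S_\alpha+\log_2P\to c_\alpha$ in probability.

Finally, $S_{\alpha_+}\le S_\alpha\le S_{\alpha_-}$. By (\ref{eq:UI}) and Markov's inequality, both tails of $S_\alpha+\log_2P$ decay exponentially, uniformly in $r$. The convergence therefore holds in the mean as well. This proves part (c), and together with part (a) it gives our main formula (\ref{eq:main}).

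\section{Many-body localization}

Case (ii) has couplings that decay exponentially in their range and, for $w<1$, in their order, as is expected in an MBL phase. The higher orders change the decay length from $\xi_0$ to $\xi$ and modify $\kappa$. They leave unchanged the term $-\log_2r$, the law $\mu$, and the differences $S_\alpha-S_2\to c_\alpha$. These differences can be tested without knowing $\xi$ or $J$. For example,
\begin{equation}
S_1-S_2\to\frac{1-\gamma_{\rm E}}{\ln2}\approx0.610,\qquad
S_3-S_2\to-\frac12\log_2\frac32\approx-0.292 .
\end{equation}

The theorem concerns the l-bit basis. Suppose that the physical basis is related to it by a circuit of finite depth, as in Ref.~\cite{Znidaric18}. Up to local unitaries such a circuit acts on a bounded number of spins near the cut. Moving one spin across the cut changes any $S_\alpha$ by at most one bit~\cite{vanDam02}. For the images of our initial states, the physical entropies thus obey $\ave{S_\alpha}=r-\log_2r+O(1)$ for $\alpha>\alpha_*$. We make no claim about the constants in the physical basis, or about other initial states.

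\section{Spectrum evolution}

The number of eigenvalues above $P\Lambda(\phi)$ is $P^{-1}\int_{u>\Lambda(\phi)}\dd\mu_t/u$. By part (b) and (\ref{eq:der}), the integral converges in probability to $N(\phi)$. Both $\Lambda$ and $N$ are continuous and strictly monotonic, so we obtain the individual eigenvalues:
\begin{equation}
\text{if}\quad jP\to\frac\phi\pi\,(1-\phi\cot\phi),\qquad\text{then}\quad
\frac{\lambda_j}{P}\to\frac{\sin\phi}{\phi}\,\e{\phi\cot\phi}\quad\text{in probability}.
\label{eq:lam}
\end{equation}
The weight beyond the first $j$ eigenvalues tends to $\mu([0,\Lambda(\phi)])$. The bond dimension needed at the cut for any fixed truncation error is therefore of exact order $1/P$, that is, $\tau^{\xi\ln2}/\ln\tau$.

Ref.~\cite{Znidaric18} observed numerically that each eigenvalue other than the largest passes through a maximum in time, of height about proportional to $1/j$. We can now derive this for large $j$. Consider the infinite chain, in which the $\lambda_j$ are defined because $\psi$ converges by (\ref{eq:drop}). Let $j\to\infty$ along any sequence of times, and pass to a subsequence on which $jP$ converges in $[0,\infty]$.

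If the limit is positive and finite, then $r\to\infty$, since (\ref{eq:crude}) keeps $P$ away from zero when $r$ is bounded above. Equation (\ref{eq:lam}) and $j\lambda_j\le1$ then give $j\ave{\lambda_j}\to N(\phi)\Lambda(\phi)$. If $jP\to0$, then $j\ave{\lambda_j}\le\sqrt{jP}\to0$. If $jP\to\infty$, then $j\ave{\lambda_j}\le2T_r(j/2)\to0$ by (\ref{eq:crude}) and (\ref{eq:tail}). By (\ref{eq:der}),
\begin{equation}
(N\Lambda)'=\Lambda N'\,\phi\cot\phi ,
\end{equation}
so the limiting curve has a single maximum, at $\phi=\pi/2$. There $N=1/2$ and $\Lambda=2/\pi$. Hence, as $j\to\infty$,
\begin{equation}
\max_t\ave{\lambda_j(t)}=\frac{1+o(1)}{\pi j},\qquad P(t_{\rm max})=\frac{1+o(1)}{2j}.
\label{eq:peak}
\end{equation}
The time of the maximum is thus of order $(j\ln j)^{1/(\xi\ln2)}$.

For $\xi=1$, Ref.~\cite{Znidaric18} reported the fit $t_{\rm max}\approx1.8\,j^{1.7}$ and noted that the exponent exceeds $1/\ln2\approx1.44$. The factor $\ln j$ accounts for a discrepancy of this size. Solving $P=1/(2j)$ with (\ref{eq:Z}) and the values $A\approx1.71$, $B\approx2.57$ quoted there gives $Jt_{\rm max}\approx100$ for $j=10$ and $Jt_{\rm max}\approx4900$ for $j=100$. The published fit gives about $90$ and $4500$. This comparison is only indicative, since (\ref{eq:peak}) is an asymptotic statement.

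\section{Conclusion}

We have found the limiting entanglement spectrum of the random l-bit model during its logarithmic growth, and with it the von Neumann and R\'enyi entropies of a typical sample up to a vanishing error. The model enters only through the mean purity, for which we have an exact expression. The double-logarithmic correction is common to all these entropies. It reflects the roughly $\xi\ln\tau$ positions available to each jump of the replica flag.

Several questions remain. Our bounds do not exclude isolated eigenvalues above ${\rm e}P$, so $S_\infty$ is not determined. We do not know the true range of $\alpha$ in case (ii). The pure 3-body model of Ref.~\cite{Znidaric18} is not exactly self-similar and is not covered by the proof.

\appendix

\section{Tight subspaces}
\label{app:tight}

\emph{Proof of (T1).} The counting bound is Odlyzko's~\cite{Odlyzko88}. In a subspace $V$ of dimension $m$, some $m$ coordinates determine the others linearly, so $|V\cap Q|\le2^m$. Equality requires each remaining coordinate to be a linear form that takes the values $\pm1$ on all of $\{\pm1\}^m$. Its coefficients then satisfy $\sum c_i^2=\sum|c_i|=1$, so it is plus or minus one coordinate. The sign is plus when $V$ contains the constant vectors. For such $V$, equality thus holds exactly when $V$ is a partition space. Since $K$ is the kernel of the form, $V^\circ\supseteq K$ and $\dim V+\dim V^\circ=2n-d$. This gives (T1).

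\emph{Proof of (T2).} A partition space containing $K$ is a direct sum over the cycles of $\gamma$, and so is its complement $V^\circ$. We first show that for a single cycle of length $n$ the tight spaces are those of noncrossing partitions.

Let $V$ and $V^\circ$ be the spaces of partitions $\pi$ and $\sigma$, which then have $n+1$ blocks in total. Write $\pi(j)$ for the block containing $j$. Consider the closed walk $\cdots\to\sigma(j)\to\pi(j)\to\sigma(\gamma j)\to\cdots$ of length $2n$ on the blocks. The form vanishes on the indicator vectors of any block of $\pi$ and any block of $\sigma$. This says that each edge is crossed equally often in the two directions. The graph of the walk is therefore connected, with $n+1$ vertices and at most $n$ edges. It is a tree, and each edge is crossed once in each direction. Two crossing blocks of $\pi$ would force the path between them to be traversed twice in the same direction. So $\pi$ is noncrossing.

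Conversely, let $\pi$ be noncrossing, and let $\hat\pi j$ be the cyclic successor of $j$ within its block. The Kreweras complement $\sigma$ is generated by the identifications $\gamma j\sim\hat\pi j$, and $\pi$ and $\sigma$ have $n+1$ blocks in total~\cite{Kreweras72,Nica06}. If $a$ and $b$ are constant on the blocks of $\pi$ and $\sigma$ respectively, then $\sum_ja^jb^{\gamma j}=\sum_ja^{\hat\pi j}b^{\hat\pi j}$, so $[a,b]=0$. By counting dimensions $V^\circ$ is the space of $\sigma$, and $V$ is tight.

The lattice of noncrossing partitions of $n$ points has $n^{n-2}$ maximal chains, each with $n-1$ steps~\cite{Kreweras72}. Interleaving the steps belonging to different cycles gives $d!\prod_in_i^{n_i-2}/(n_i-1)!=d!\,m_\gamma$ chains.

\emph{Proof of (T3).} Nested partition spaces whose dimensions differ by one are related by splitting one block. This gives the indices $i,i'$ and $j,j'$. On $V'\times V^\circ$ the form vanishes when $a\in V$ or $b\in V'^\circ$. It therefore equals $c_0(a^i-a^{i'})(b^j-b^{j'})$ for some constant $c_0$. Evaluating on indicator vectors of blocks shows that $c_0$ is an integer. The indices $i$ and $i'$ lie in the same cycle. The indicator $b$ of the arc from $\gamma i'$ to $i$ satisfies $[a,b]=a^i-a^{i'}$ for all $a$, so it lies in $V^\circ$. Hence $c_0(b^j-b^{j'})=1$ and $c_0=\pm1$.

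\section{Non-Gaussian couplings}
\label{app:ng}

Let $w=0$ and $s\ge0$, and condition on $x_0=1$ throughout. Put $\Pi_l:=\prod_k\chi(x_k\e{2(s-k-l)/\xi})$. The factor $k=0$ gives $|\Pi_l|\le|\chi(\e{2(s-l)/\xi})|\le C\e{-c(s-l)}$. Averaging (\ref{eq:Phi}) over $y$,
\begin{equation}
f(s)=\E\Big[\Pi_0\prod_{l\ge1}\frac{1+\Pi_l}2\Big],\qquad
\sum_{j\ge0}2^{-j-1}f(s-j)=\E\prod_{l\ge0}\frac{1+\Pi_l}2 .
\end{equation}
The first formula gives $|f(s)|\le C2^{-s}\e{-cs}$, which is the decay needed for (\ref{eq:kappa}). The second then gives
\begin{equation}
\kappa(s)=2^{s-1}\,\E\prod_{l\ge0}\frac{1+\Pi_l}2+O(\e{-cs}).
\end{equation}
Since $1-\chi(z)\le z$, there is a constant $l_*$ with $\sum_{l>s+l_*}(1-\Pi_l)\le1$. The factors with $l>s+l_*$ therefore have a product of at least $1/2$. A characteristic function that vanishes at infinity has modulus bounded away from one outside any neighborhood of the origin. So for $l\le s+l_*$ the $|\Pi_l|$ are bounded away from one and have a bounded sum. These factors have a product of at least $c\,2^{-s}$. Hence $\kappa(s)\ge c$ for large $s$, and by periodicity for all $s$.

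\end{document}
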